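\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definit}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{tab}{Table}
\newtheorem{corol}{Corollary}[section]

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\bD}{\overline{\mathfrak{D}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
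\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{Orbits, reductions and holonomy groups\\ on supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Stefan--Sussmann orbit theorem is proved for arbitrary families of even and odd vector fields on a supermanifold. It yields a reduction theorem for principal bundles and a holonomy principle for all associated bundles, even if the connection is given only along a bracket-generating distribution. For a connection on a locally free sheaf, the smallest structure supergroup is Galaev's holonomy group. In odd dimension $m\geq1$, the parallel sections of a connection, linear or not, are detected by $m-1$ covariant derivatives of the curvature. Groeger's holonomy functor is computed exactly, and loops with $m+1$ odd parameters are shown to determine the holonomy group. Both numbers are optimal. For every principal bundle over a connected supermanifold, the Lie supergroups that occur as holonomy groups are classified.
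\end{abstract}

{\bf Mathematical subject codes:} 58A50, 53C29, 53C05, 58A30

\tableofcontents

\section{Introduction}

On a smooth manifold, the holonomy group of a connection is the smallest group to which the connection can be reduced. The description of parallel sections by invariant vectors is one consequence of this fact, see \cite{KN}. On a supermanifold, ordinary loops do not see the odd directions. Galaev \cite{Ga} overcame this by defining a holonomy supergroup through the covariant derivatives of the curvature. He proved that its invariant vectors and subspaces correspond to the parallel sections and the parallel locally direct subsheaves of a locally free sheaf. Groeger \cite{Gr1,Gr2} used loops that depend on odd parameters. He showed that Galaev's supergroup is the smallest one containing the displacements along all such loops, and that the two theories have the same invariants once the number of parameters is sufficiently large.

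These results concern linear connections defined in all directions. Here we remove both restrictions, find the optimal numbers of derivatives and of parameters, and determine which supergroups occur.

Sections \ref{secpre} and \ref{secclass} collect the known facts that we use. In Section \ref{secorbit} we prove that the orbits of any family of homogeneous vector fields on a supermanifold are immersed sub-supermanifolds. No assumption on the rank or on the completeness of the fields is made. Earlier results of this kind are the Frobenius theorem and the theory of orbits of Lie supergroup actions \cite{CCF,AHW}. In Section \ref{secred} we deduce the reduction theorem for partial connections on principal bundles, and we define the holonomy group as the smallest structure supergroup. In Section \ref{secpar} we obtain the holonomy principle for arbitrary associated bundles and for arbitrary submersions.

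From Section \ref{secnormal} on, the connection is defined in all directions and the base has dimension $n|m$. There we give a finite list of curvature conditions for a parallel section of a nonlinear connection. In Section \ref{secalg} we show that our holonomy group agrees with Galaev's for locally free sheaves, so that Theorems 6.1 and 7.1 of \cite{Ga} are special cases of Theorem \ref{thprinciple}. We also filter the holonomy algebra by the number of odd directions used. In Section \ref{secloops} we compute Groeger's holonomy groups from this filtration and replace ``sufficiently large'' by the sharp bound $m+1$. In Section \ref{secclassif} we list the holonomy groups of all connections on a given principal bundle. This extends the theorems of Hano--Ozeki \cite{HO} and Nomizu \cite{No}, and the answer has new features when $n\leq1$.

Three ideas are borrowed. The charts of an orbit are built as in \cite{Su}. The use of loops with odd parameters comes from \cite{Gr1}. The normal form of Section \ref{secnormal} is the transverse gauge known in super Yang--Mills theory \cite{HHLS}. We impose no condition on torsion, so the problem of realizing Berger superalgebras by torsion-free connections is not addressed.

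\section{Supermanifolds and their $\La$-points}\label{secpre}

The material of this section is standard, see \cite{Le,CCF,BCF}. All manifolds and supermanifolds are smooth, Hausdorff and second countable. A supermanifold $\X$ has the underlying manifold $X$, and likewise for other letters. By a {\it point} of $\X$ we mean a point of $X$. An {\it immersed sub-supermanifold} is a supermanifold with an injective immersion into $\X$.

Let $\La=\La_L=\oplus_k\La^k$ be the Grassmann algebra with generators $\theta_1,...,\theta_L$. The morphisms $\Real^{0|L}\to\X$ are called {\it $\La$-points}. They form an ordinary manifold $\X(\La)$, which projects onto $X$ and contains $X$ as the set of constant $\La$-points. For $x\in X$ we have $T_x\X(\La)=(\La\otimes T_x\X)_{\bar0}$. A function $f$ on $\X$ defines a smooth map $f_\La:\X(\La)\to\La$, $p\mapsto p^*f$. Functions and morphisms are determined by their effect on the $\La$-points for all $\La$. A morphism to $\X$ factors through an embedded sub-supermanifold $\W$ if and only if it maps all $\La$-points into $\W(\La)$.

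Let $Y$ be a homogeneous local vector field on $\X$, and let $\la\in\La$ have the same parity. Define the vector field $(\la Y)_\La$ on $\X(\La)$ by
$$(\la Y)_\La f_\La=\la\,(Yf)_\La.$$
This construction preserves brackets, so $[(\la Y)_\La,(\mu Z)_\La]=\pm(\la\mu[Y,Z])_\La$.

An even field $Y$ has a flow $\Phi^Y(t,\cdot)$, whose domain is that of the flow of the underlying field on $X$ \cite{GW}. For an odd field $Y$, let $\Phi^Y:\Real^{0|1}\times\X\to\X$ be the morphism $f\mapsto f+tYf$, where $t$ is the odd coordinate. In both cases the map $\Phi^Y(\la,\cdot)$ on $\La$-points is the time-one flow of $(\la Y)_\La$.

A {\it Lie subsupergroup} $\K$ of a Lie supergroup $\G$ is a Lie supergroup with an injective immersive homomorphism to $\G$. It is given by a Harish-Chandra pair $(K,\kk)$. Here $K\subset G$ is a Lie subgroup with at most countably many components, and $\kk\subset\g$ is an $\Ad(K)$-invariant subalgebra whose even part is the Lie algebra of $K$. We write $K^0$ for the identity component. The group $\G(\La)$ is the semidirect product of $G$ and the nilpotent group $\exp((\La^+\otimes\g)_{\bar0})$, where $\La^+=\oplus_{k\geq1}\La^k$.

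Throughout, $\M$ is a connected supermanifold of dimension $n|m$ with local coordinates $(x^a)=(x^i,\xi^\al)$. The indices $i,j$ label even coordinates and $\al,\beta,\ga$ label odd ones. The integer $|a|\in\{0,1\}$ is the parity of $x^a$. For $I\subset\{1,...,m\}$, we denote by $\xi^I$ the corresponding ordered monomial and by $\#I$ its degree.

Let $\pi:\cP\to\M$ be a principal $\G$-bundle, see e.g.\ \cite{Ed}. An {\it invariant field} is a homogeneous $\G$-invariant vector field on $\cP|_U$, where $U\subset M$ is open. It projects to a vector field on $\M|_U$. We identify $b\in\g$ with the right-invariant field on $\G$ equal to $-b$ at the identity, which preserves brackets. A local section $\sigma$ of $\cP$ then allows us to write an invariant field as $Y+A$, where $Y$ is its projection and $A\in\cO_\M(U)\otimes\g$. If the field is vertical, the value of $A$ at $y\in U$ depends only on the point $v=\sigma(y)$. We call it the {\it value at $v$}. Replacing $v$ by $vg$ changes it by $\Ad_{g^{-1}}$. The flow of an even invariant field is equivariant, and it is defined over the whole domain of the flow of the projection.

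A {\it reduction of $\cP$ to $\K$} is an immersed principal $\K$-subbundle. It is given by a covering of $\M$ by local sections with $\K$-valued transition functions. An invariant field is tangent to the reduction if and only if $A$ is $\kk$-valued for these sections.

\section{Orbits and holonomy on smooth manifolds}\label{secclass}

We need three classical theorems. The {\it orbit} of a point under a family of local vector fields is the set of points reached from it by finite compositions of their flows.

\begin{theorem}[\cite{Su,St}, see also {\cite[\S3]{KMS}}]\label{thSuss}
Consider a family of local vector fields on a manifold $X$. Suppose that the push-forward of any member by the flow of any member is a linear combination of members. Then each orbit $N$ is a connected immersed submanifold, and $T_pN$ is spanned by the values of the members at $p$. A smooth map to $X$ with image in $N$ is smooth as a map to $N$.
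\end{theorem}

\begin{theorem}[{\cite[Ch.~II, \S\S4, 7, 8]{KN}}]\label{thAS}
Let $P$ be a principal bundle with a connection over a connected manifold, and let $u\in P$. The points joined to $u$ by horizontal curves form a reduction $\tilde Q$ of $P$ to the holonomy group $\tilde H$. It is the smallest reduction through $u$ to which the connection restricts. The Lie algebra $\tilde\h$ of $\tilde H$ is spanned by the values of the curvature form at the points of $\tilde Q$.
\end{theorem}

\begin{theorem}[\cite{No}, {\cite[Ch.~II, Theorem 8.2]{KN}}]\label{thNom}
A principal bundle with connected total space over a manifold of dimension at least $2$ has a connection whose holonomy group is the whole structure group.
\end{theorem}

\section{Orbits on supermanifolds}\label{secorbit}

Let $\D$ be any family of homogeneous local vector fields on a supermanifold $\X$. A family is called {\it saturated} if it is closed under brackets and under push-forwards by the flows of its even members, each taken on its natural domain. Let $\bD$ be the smallest saturated family containing $\D$. Let $\bD_y\subset T_y\X$ be the span of the values of its members at $y$. Denote by $\bD_\La$ the family of all fields $(\la Y)_\La$ with $Y\in\bD$.

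\begin{theorem}\label{thorbit}
Let $x\in X$, and let $N\subset X$ be the orbit of $x$ under the underlying fields of the even members of $\bD$. There is a unique immersed sub-supermanifold $\N\subset\X$ with the underlying set $N$ such that all members of $\bD$ are tangent to $\N$ and $T_y\N=\bD_y$ for all $y\in N$. It is connected, and the following hold:
\begin{description}
\item[1)] for every $\La$, the set $\N(\La)$ is the orbit of $x$ under $\bD_\La$;
\item[2)] a morphism to $\X$ that maps all $\La$-points into $\N(\La)$ factors through $\N$.
\end{description}
\end{theorem}

We call $\N$ the {\it orbit} of $\D$ through $x$.

\medskip

{\bf Proof.} First we check the hypothesis of Theorem \ref{thSuss} for $\bD_\La$. Write $\la=c+\nu$ with $c\in\Real$ and $\nu$ nilpotent; if $Y$ is odd, then $c=0$. The time-$t$ flow of $\la Y$ is the composition of the time-$ct$ flow of $Y$ and the automorphism $\exp(t\nu Y)$, which is a finite series. The first factor preserves $\bD_\La$. The second sends $\mu Z$ to the finite sum
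$$\sum_j\pm\frac{t^j}{j!}\,\nu^j\mu\,(\ad Y)^jZ,$$
which is a linear combination of members.

Hence the orbit $N_\La$ of $x$ under $\bD_\La$ is a connected immersed submanifold of $\X(\La)$. We have $N_\Real=N$. The set $N_\La$ contains $N$ and projects onto $N$, and
\begin{equation}\label{tangent}
T_yN_\La=(\La\otimes\bD_y)_{\bar0}\qquad\text{for }y\in N.
\end{equation}
Taking $\La=\La_0$ and $\La=\La_1$, we see that the dimension $k|l$ of $\bD_y$ is the same for all $y\in N$.

Fix $y\in N$ and choose $Y_1,...,Y_{k+l}\in\bD$ whose values form a basis of $\bD_y$. The formula
$$\varphi_y(t^1,...,t^{k+l})=\Phi^{Y_{k+l}}\big(t^{k+l},...,\Phi^{Y_2}(t^2,\Phi^{Y_1}(t^1,y))...\big)$$
defines a morphism from a neighbourhood of $0$ in $\Real^{k|l}$ to $\X$. Its differential at $0$ is an isomorphism onto $\bD_y$. After shrinking the neighbourhood, $\varphi_y$ is an isomorphism onto an embedded sub-supermanifold $\W_y$.

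\begin{lem}\label{lemchart}
The manifold $\W_y(\La)$ is open in $N_\La$. It consists of all elements of $N_\La$ that project to $W_y$.
\end{lem}

{\it Proof.} Each element of $\W_y(\La)$ is obtained from $y$ by flows of members of $\bD_\La$, so it lies in $N_\La$. By Theorem \ref{thSuss}, the inclusion $\W_y(\La)\to N_\La$ is a smooth injective immersion. By \eqref{tangent}, the two manifolds have the same dimension. So the inclusion is an open embedding.

For $s\in\Real$, let $\kappa_s$ be the endomorphism $\theta_j\mapsto s\theta_j$ of $\La$. It acts on $\X(\La)$, and $\kappa_0$ is the projection to $X$. For $s\neq0$ it is an automorphism that permutes the members of $\bD_\La$ and fixes $x$, so it preserves $N_\La$. Let $p\in N_\La$ and $\kappa_0p\in W_y$. The smooth curve $s\mapsto\kappa_sp$ lies in $N_\La$, hence it is continuous in $N_\La$. Therefore $\kappa_sp\in\W_y(\La)$ for some $s\neq0$. Since $\kappa_{1/s}$ preserves $\W_y(\La)$, we get $p\in\W_y(\La)$. $\Box$

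\medskip

By the lemma, the sets $W_y$ form an open covering of $N$. Over $W_y\cap W_z$, the embedded sub-supermanifolds $\W_y$ and $\W_z$ have the same $\La$-points, so they coincide. Thus they glue to a connected immersed sub-supermanifold $\N$ with $\N(\La)=N_\La$. This proves 1), and \eqref{tangent} gives $T_y\N=\bD_y$.

Let $Y\in\bD$, and let $f$ be a function in the ideal of $\W_y$. Since $(\la Y)_\La$ is tangent to $\W_y(\La)$, the map $\la(Yf)_\La$ vanishes on $\W_y(\La)$. Take $\la=1$ if $Y$ is even, and let $\la$ be a new generator adjoined to $\La$ if $Y$ is odd. It follows that $Yf$ vanishes at all $\La$-points of $\W_y$. Hence $Y$ is tangent to $\N$.

Consider a morphism as in 2). Its underlying map is continuous as a map to $N$, by Theorem \ref{thSuss}. By the lemma, it locally maps all $\La$-points into some $\W_y(\La)$. So it factors through $\N$.

Finally, let $\N'$ be another sub-supermanifold with the properties stated for $\N$. The fields $Y_j$ are tangent to $\N'$, so near $0$ the morphism $\varphi_y$ factors through $\N'$. It is a local isomorphism there, because $T_y\N'=\bD_y$. Hence $\N'=\N$. $\Box$

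\medskip

We obtain in particular the Chow--Rashevskii theorem. If $\X$ is connected and the iterated brackets of $\D$ span every $T_y\X$, then all orbits are open, so $\X$ is a single orbit.

\section{The reduction theorem}\label{secred}

\begin{definit}
A partial connection on a principal $\G$-bundle $\pi:\cP\to\M$ is a family $\D$ of invariant fields such that $\M$ is an orbit of the family $\pi\D$ of their projections. A reduction of $\cP$ is parallel if all members of $\D$ are tangent to it.
\end{definit}

A {\it connection} is an even $\cO_\M$-linear lift $Y\mapsto\na_Y$ of local vector fields to $\G$-invariant ones. The fields $\na_Y$ form a partial connection. So do the lifts of the sections of any bracket-generating distribution. An example is the distribution on $\Real^{1|m}$, $m\geq1$, spanned by the fields $\p_{\xi^\al}+\xi^\al\p_{x^1}$. No non-constant curve in $M$ is tangent to it.

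\begin{theorem}\label{thred}
Let $\D$ be a partial connection on $\cP$, and let $u\in P$. The orbit $\Q$ of $\D$ through $u$ is a parallel reduction of $\cP$ to a Lie subsupergroup $\cH\subset\G$. For a Lie subsupergroup $\K\subset\G$, the following are equivalent:
\begin{description}
\item[(i)] there is a parallel reduction $\Q'$ of $\cP$ to $\K$ passing through $u$;
\item[(ii)] $\cH\subset\K$.
\end{description}
In this case $\Q'(\La)=\Q(\La)\K(\La)$ for all $\La$.
\end{theorem}

{\bf Proof.} The family $\bD$ consists of invariant fields, and their projections form the saturation of $\pi\D$. Since $\M$ is an orbit and the flows on $M$ lift, $\Q\to\M$ is a surjective submersion. Identify the fibre of $\cP$ through $u$ with $\G$ by $g\mapsto ug$. The fibre of $\Q$ becomes an immersed sub-supermanifold $\cH\subset\G$, and
$$\cH(\La)=\{g\in\G(\La)\,|\,ug\in\Q(\La)\}.$$
The right translation by $g\in\G(\La)$ preserves each member of $\bD_\La$, so it permutes the orbits of this family. Therefore, for any $q\in\Q(\La)$,
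$$qg\in\Q(\La)\iff\Q(\La)g=\Q(\La)\iff g\in\cH(\La).$$
Thus $\cH(\La)$ is a subgroup, and it acts simply transitively on the fibres of $\Q(\La)\to\M(\La)$. By part 2) of Theorem \ref{thorbit}, the multiplication and the inversion of $\cH$, the action $\Q\times\cH\to\Q$ and the division map $\Q\times_\M\Q\to\cH$ are morphisms. Hence $\cH$ is a Lie subsupergroup, and local sections of $\Q\to\M$ trivialize $\Q$ as a principal $\cH$-bundle.

Assume (ii). The local sections of $\Q$ have $\K$-valued transition functions, and for these sections the members of $\D$ have $\kk$-valued vertical parts. This gives (i).

Assume (i). An invariant field tangent to $\Q'$ restricts to a $\K$-invariant field on $\Q'$. If it is even, its flow on $\Q'$ exists over the whole domain of the flow on $\M$. Hence the invariant fields tangent to $\Q'$ form a saturated family. This family contains $\bD$, and the flows of $\bD_\La$ preserve $\Q'(\La)$. Consequently $\Q(\La)\subset\Q'(\La)$ and $T_u\Q\subset T_u\Q'$. We get $H\subset K$ and $\h\subset\kk$, which is (ii). The last statement follows from $\Q(\La)\subset\Q'(\La)$. $\Box$

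\begin{definit}
The Lie supergroup $\cH$ is the holonomy group of $\D$ at $u$, and its Lie superalgebra $\h$ is the holonomy algebra.
\end{definit}

\section{Parallel sections}\label{secpar}

Let $\G$ act on supermanifolds $\Z$ and $\Z'$. A morphism $\cP\times_\G\Z\to\cP\times_\G\Z'$ over $\M$ is the same as a morphism $\Psi:\cP\times\Z\to\Z'$ with
$$\Psi(pg,z)=g^{-1}\Psi(p,gz).$$
We call it {\it parallel} if it relates the vector fields that $\D$ induces on the two bundles. Equivalently, $Y(\Psi^*c)=0$ for all $Y\in\D$ and all local functions $c$ on $\Z'$. When $\Z$ is a point, this defines parallel sections of $\cP\times_\G\Z'$.

\begin{theorem}\label{thprinciple}
Let $\D$ be a partial connection on $\cP$ with the holonomy group $\cH$ at $u$. The map $\Psi\mapsto\Psi(u,\cdot)$ is a bijection from the parallel morphisms $\cP\times_\G\Z\to\cP\times_\G\Z'$ to the $\cH$-equivariant morphisms $\Z\to\Z'$. In particular, the parallel sections of any associated bundle correspond to the points of its fibre fixed by $\cH$.
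\end{theorem}

{\bf Proof.} Let $\Psi$ be parallel and put $f=\Psi(u,\cdot)$. The invariant fields that annihilate all functions $\Psi^*c$ form a saturated family, so this family contains $\bD$. By part 1) of Theorem \ref{thorbit}, $\Psi(\cdot,z)$ is constant on $\Q(\La)$ for each $z\in\Z(\La)$. Hence
\begin{equation}\label{Psi}
\Psi(qg,z)=g^{-1}f(gz)\qquad\text{for }q\in\Q(\La),\ g\in\G(\La).
\end{equation}
So $f$ determines $\Psi$. Taking $g\in\cH(\La)$, we get $f(z)=g^{-1}f(gz)$.

Conversely, let $f$ be $\cH$-equivariant. Then the right-hand side of \eqref{Psi} depends only on $qg$ and $z$. Using local sections of $\Q$, we see that it defines a morphism $\Psi$. The map $\Psi(\cdot,z)$ is constant on each set $\Q(\La)g$, and these sets are the orbits of $\bD_\La$. Thus $\Psi$ is parallel. $\Box$

\medskip

One can also dispense with the structure group. Let $\pi:\X\to\M$ be a submersion. Let $\D$ be a family of homogeneous vector fields such that each $Y\in\D$ is defined on some $\pi^{-1}(U)$ and projects to a field $\pi Y$ on $\M|_U$. A section $s:\M\to\X$ is {\it parallel} if $\pi Y$ and $Y$ are $s$-related for all $Y\in\D$.

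\begin{theorem}\label{thsubm}
Suppose that $\M$ is an orbit of $\pi\D$. For $z\in X$, the following are equivalent:
\begin{description}
\item[(i)] there is a parallel section passing through $z$;
\item[(ii)] $\pi$ maps the orbit of $\D$ through $z$ isomorphically onto $\M$.
\end{description}
The section is then the inverse of this isomorphism.
\end{theorem}

{\bf Proof.} If (ii) holds, the inverse is parallel because $\D$ is tangent to the orbit. Let $s$ be a parallel section through $z$. It is a closed embedding, so the flows of $s$-related even fields correspond, together with their domains. Hence $s$-relatedness is preserved by brackets and by push-forwards. It follows that all members of $\bD$ are tangent to $s(\M)$, and that their restrictions form the saturation of $\pi\D$. Therefore $s(\M)$ has the properties that characterize the orbit in Theorem \ref{thorbit}. $\Box$

\section{The normal form of a connection}\label{secnormal}

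Let $\pi:\X\to\M$ be a submersion with a {\it connection}, that is, an even $\cO_\M$-linear lift $Y\mapsto\na_Y$ of local vector fields. Its curvature
$$R(Y,Z)=[\na_Y,\na_Z]-\na_{[Y,Z]}$$
is a vertical vector field, tensorial in $Y$ and $Z$. In a chart we put $\na_a=\na_{\p_a}$ and
$$R_{a_2a_1}=[\na_{a_2},\na_{a_1}],\qquad R_{a_r...a_1}=[\na_{a_r},R_{a_{r-1}...a_1}].$$
Thus $R_{a_r...a_1}$ is a covariant derivative of the curvature of order $r-2$. Its {\it weight} is the number of odd indices. The fields
\begin{equation}\label{basic}
R_{\ga_r...\ga_1a},\qquad 1\leq r\leq m,\quad\ga_1,...,\ga_r\text{ distinct},
\end{equation}
will be called {\it basic}. They have order at most $m-1$ and weight at most $m+1$.

By Batchelor's theorem \cite{Ba}, $\M$ has an atlas in which the even coordinates transform independently of $\xi$ and the odd ones transform linearly in $\xi$. We use only charts of this atlas. Then there are a projection $\M\to M$ and a global vector field $E=\xi^\al\p_\al$. Let $\X|_M\subset\X$ be the sub-supermanifold $\xi=0$.

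\begin{lem}\label{lemnormal}
Every local function on $\X|_M$ has a unique extension to $\X$ annihilated by $\na_E$. These extensions define an isomorphism $\X\simeq\M\times_M\X|_M$ that takes $\na_E$ to $E$. For a principal bundle this isomorphism is $\G$-equivariant.
\end{lem}

{\bf Proof.} Let $J\subset\cO_\X$ be the ideal generated by the $\xi^\al$. We have
$$\na_E(\xi^If)=\#I\,\xi^If+\xi^I\xi^\al\na_\al f.$$
So $\na_E$ maps $\cO_\X$ to $J$ and acts on $J^k/J^{k+1}$ as multiplication by $k$. Since $J^{m+1}=0$, it is bijective on $J$. Hence $\cO_\X=\ker\na_E\oplus J$, and the subalgebra $\ker\na_E$ is isomorphic to $\cO_\X/J$. The extensions $y^\mu$ of fibre coordinates on $\X|_M$ give coordinates $(x^i,\xi^\al,y^\mu)$ on $\X$ in which $\na_E=E$. Equivariance follows from the uniqueness of the extension. $\Box$

\medskip

In these coordinates,
\begin{equation}\label{normal}
\na_a=\p_a+A_a,\qquad A_a=\sum_I\xi^IA_{aI},\qquad\xi^\al A_\al=0,
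\end{equation}
where the {\it coefficients} $A_{aI}$ are vertical fields independent of $\xi$. The {\it weight} of $A_{aI}$, and of each of its derivatives with respect to the $x^i$, is $\#I+|a|$. Its parity equals that of the weight. The coefficients of weight $0$ describe the underlying connection on $X\to M$. Since $[E,\p_a]=-|a|\p_a$, we have
\begin{equation}\label{euler}
\xi^\ga R_{\ga a}=R(E,\p_a)=[E,A_a]+|a|A_a=\sum_I(\#I+|a|)\,\xi^IA_{aI}.
\end{equation}

A {\it word of weight $w$} is an iterated bracket, possibly of length one, of coefficients and their $x$-derivatives, whose weights add up to $w$.

\begin{lem}\label{lemwords}
{\bf 1)} If $R_{a_r...a_1}$ has weight $w$, then its restriction to $\xi=0$ is a linear combination of words of weight $w$.

{\bf 2)} A coefficient of weight $w\geq1$ is a linear combination of restrictions to $\xi=0$ of basic fields of weight $w$, and of words of weight $w$ all of whose entries have weight less than $w$.
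\end{lem}

{\bf Proof.} The field $R_{a_r...a_1}$ is a linear combination of iterated brackets of partial derivatives $\p_{b_s}\cdots\p_{b_1}A_b$, and each term uses each of the indices $a_1,...,a_r$ once. At $\xi=0$, such a partial derivative is zero or, up to sign, a coefficient or an $x$-derivative of one. Its weight is the number of odd indices among $b,b_1,...,b_s$. This proves 1).

Let $w=\#I+|a|$. Comparing the coefficients of $\xi^I$ in \eqref{euler}, we get
$$wA_{aI}=\sum_{\ga\in I}\pm\big(\p_{\beta_s}\cdots\p_{\beta_1}R_{\ga a}\big)\big|_{\xi=0},\qquad\{\beta_1,...,\beta_s\}=I\setminus\{\ga\}.$$
On the other hand,
$$R_{\beta_s...\beta_1\ga a}=(\p_{\beta_s}+\ad A_{\beta_s})\cdots(\p_{\beta_1}+\ad A_{\beta_1})R_{\ga a}.$$
This differs from $\p_{\beta_s}\cdots\p_{\beta_1}R_{\ga a}$ by brackets that involve both some $A_\beta$ and $R_{\ga a}$, possibly differentiated. At $\xi=0$ each of these two factors has positive weight, and the total weight is $w$. So only entries of weight less than $w$ occur. $\Box$

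\begin{theorem}\label{thnonlin}
Let $\X\to\M$ be a submersion with a connection, and let $s_0$ be a section of $X\to M$. The following are equivalent:
\begin{description}
\item[(i)] $s_0$ underlies a parallel section $s:\M\to\X$;
\item[(ii)] $s_0$ is parallel for the underlying connection, and the basic fields \eqref{basic} have zero value at all points of $s_0(M)$.
\end{description}
The section $s$ is unique.
\end{theorem}

{\bf Proof.} Choose the fibre coordinates so that $s_0$ is given on $\X|_M$ by $y=0$. A parallel section satisfies $E(s^*y^\mu)=s^*(\na_Ey^\mu)=0$. So the only candidate for $s$ is the section $y=0$. It is defined globally, being the pull-back of $s_0$ under the isomorphism of Lemma \ref{lemnormal}.

Let $\mathfrak a$ be the space of vertical fields that are independent of $\xi$ and have zero value at the points of $s_0(M)$. It is closed under brackets and under the derivatives $\p_i$. The section $s$ is parallel if and only if all coefficients lie in $\mathfrak a$. The section $s_0$ is parallel if and only if those of weight $0$ do. Now part 1) of Lemma \ref{lemwords} gives (i)$\Rightarrow$(ii). Part 2) gives (ii)$\Rightarrow$(i) by induction on the weight. $\Box$

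\section{The holonomy algebra}\label{secalg}

Let $\na$ be a connection on a principal $\G$-bundle $\cP\to\M$, with the holonomy group $\cH$ at $u$. Let $\tilde Q$, $\tilde H$ and $\tilde\h$ be as in Theorem \ref{thAS} for the underlying connection on $P\to M$.

By Lemma \ref{lemnormal}, each local section of $\tilde Q$ extends canonically to a local section of $\cP$. We call these extensions {\it normal sections}. Their transition functions take values in $\tilde H$ and do not depend on $\xi$. With respect to a normal section, the connection has the form \eqref{normal}, and the coefficients are $\g$-valued functions of $x$. Those of weight $0$ take values in $\tilde\h$.

\begin{definit}
For $k\geq0$, let $F_k\subset\g$ be spanned by the iterated brackets, possibly of length one, of the values $R_{a_r...a_1}(v)$, $v\in\tilde Q$, whose weights add up to one of the numbers $k,k-2,k-4,...$.
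\end{definit}

The elements of $F_k$ have the parity of $k$. The spaces $F_k$ are $\Ad(\tilde H)$-invariant, and
$$F_k\subset F_{k+2},\qquad[F_j,F_k]\subset F_{j+k}.$$

\begin{theorem}\label{thalg}
We have $F_0=\tilde\h$, $\h=\sum_kF_k$ and $H=\tilde HH^0$. The spaces $F_k$ do not change if in their definition we use
\begin{description}
\item[a)] only the values of $R_{ij}$ and of the basic fields \eqref{basic}, or
\item[b)] the elements of $\tilde\h$, with weight $0$, and the values of the coefficients $A_{aI}$ for all normal sections.
\end{description}
In particular, $\h$ is generated by $F_0,...,F_{m+1}$.
\end{theorem}

{\bf Proof.} Denote the spaces given by a) and b) by $F_k'$ and $F_k''$. Clearly $F_k'\subset F_k$. Every point of $\tilde Q$ lies on a normal section, and a function with values in a vector subspace has derivatives in that subspace. So part 1) of Lemma \ref{lemwords} gives $F_k\subset F_k''$. By Theorem \ref{thAS}, $F_0'=\tilde\h=F_0''$. Part 2) of Lemma \ref{lemwords} and induction on $w$ show that the coefficients of weight $w$ take values in $F_w'$. Hence $F_k''\subset F_k'$, and the three spaces coincide.

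Put $\kk=\sum_kF_k$. This subalgebra contains $\tilde\h$ and is $\Ad(\tilde H)$-invariant. Let $K^0\subset G$ be the connected subgroup with the Lie algebra $\kk_{\bar0}$, and put $K=\tilde HK^0$. Then $(K,\kk)$ defines a Lie subsupergroup $\K$. The normal sections have $K$-valued transition functions and $\kk$-valued coefficients, so they define a parallel reduction to $\K$ through $u$. By Theorem \ref{thred}, $\cH\subset\K$.

Conversely, the underlying connection restricts to the underlying bundle $Q$ of the orbit $\Q$. So $\tilde Q\subset Q$ and $\tilde H\subset H$. The fields $R_{a_r...a_1}$ are vertical and tangent to $\Q$, hence their values at the points of $\tilde Q$ lie in $\h$. Thus $\kk\subset\h$, and $\K=\cH$. $\Box$

\begin{remark}{\rm
Let $\cP$ be the frame bundle of a locally free sheaf $\E$ with a connection. A point $v\in\tilde Q$ is the displacement of the frame $u$ along a curve. So $R_{a_r...a_1}(v)$ is a covariant derivative of the curvature, transported back along this curve and computed with the flat auxiliary connection of the chart. By Definition 4.1 and Proposition 4.1 of \cite{Ga}, these operators generate Galaev's holonomy algebra. Since $H=\tilde HH^0$, the supergroup $\cH$ is his holonomy group.

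Now apply Theorem \ref{thprinciple}. The fibres $\E_x$ and $\Pi\E_x$ give his theorem on parallel sections, and the super Grassmannians of $\E_x$ give his theorem on parallel subsheaves. The generators in Proposition 4.2 of \cite{Ga} have order up to $m$. Theorem \ref{thalg} lowers this to $m-1$ for $m\geq1$, and the next example shows that no further improvement is possible. It extends Example 4.1 of \cite{Ga}.}
\end{remark}

\begin{ex}\label{exsharp}{\rm
Let $m\geq1$, and let $\E$ be the free sheaf of rank $1|1$ on $\Real^{n|m}$. Choose a non-zero $b\in\gl(1|1)$ of the parity of $m+1$. Put
$$\na_{\p_{\xi^1}}=\p_{\xi^1}+\xi^1\cdots\xi^m\,b,$$
and $\na_a=\p_a$ for the other coordinates. This connection has the form \eqref{normal}. Its only non-zero coefficient is $b$, of weight $m+1$. Hence $\tilde H$ is trivial and $F_k=0$ for $k\leq m$, while $b\in\h$. In particular, all derivatives of the curvature of order less than $m-1$ have zero value at every point. Nevertheless, a vector not annihilated by $b$ is not the value of a parallel section.}
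\end{ex}

\section{Loops with odd parameters}\label{secloops}

We keep the setting of Section \ref{secalg}. The map $\cP(\La)\to\M(\La)$ is an ordinary principal $\G(\La)$-bundle. It carries the connection for which $(\la\na_Y)_\La$ is the horizontal lift of $(\la Y)_\La$. The curvature of this connection on the pair $(\la Y)_\La$, $(\mu Z)_\La$ is $\pm\la\mu R(Y,Z)$, evaluated at the given $\La$-point.

Let $\Hol(\La)$ be its holonomy group at $u$, with the Lie algebra $\hol(\La)$. This group consists of the displacements along the loops in $\M$ with parameters in $\La$. For frame bundles, it is the value at $\La$ of Groeger's functor \cite{Gr1}. He proved that the coefficients of the elements of all $\hol(\La)$ make up $\h$, and he described $\hol(\La)$ in sufficiently high degrees \cite{Gr2}. We find it in all degrees.

\begin{theorem}\label{thloops}
For every Grassmann algebra $\La$,
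$$\hol(\La)=\bigoplus_{k\geq0}\La^k\otimes F_k,\qquad\Hol(\La)=\tilde H\ltimes\exp\Big(\bigoplus_{k\geq1}\La^k\otimes F_k\Big).$$
\end{theorem}

{\bf Proof.} Denote the right-hand sides by $\ff$ and $K_\La$. By the properties of the spaces $F_k$, the set $K_\La$ is a Lie subgroup of $\G(\La)$ with the Lie algebra $\ff$.

The normal sections induce local sections of $\cP(\La)$. Their transition functions take values in $\tilde H\exp(\La^+_{\bar0}\otimes\tilde\h)\subset K_\La$. For such a section, the connection form takes the vector $(\la\p_a)_\La$ at $p\in\M(\La)$ to
$$\sum_I\la\,p^*(\xi^I)\,p^*(A_{aI}).$$
If $A_{aI}$ has weight $w$, then $p^*(A_{aI})\in\La_{\bar0}\otimes F_w$ and $\la\,p^*(\xi^I)\in\La^w\oplus\La^{w+2}\oplus\cdots$. So the sum lies in $\ff$. Hence the connection restricts to a reduction to $K_\La$ through $u$, and $\Hol(\La)\subset K_\La$.

The loops in $M\subset\M(\La)$ show that $\tilde H\subset\Hol(\La)$. It remains to prove that $\ff\subset\hol(\La)$. We apply Theorem \ref{thAS} to $\cP(\La)$. The curvature on $(\la\p_i)_\La$ and $(\p_j)_\La$ at the points of $\tilde Q$ gives
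\begin{equation}\label{wzero}
\La_{\bar0}\otimes\tilde\h\subset\hol(\La).
\end{equation}

Next, let $\sigma$ be a normal section, $y$ a point of its domain, and $\eta^1,...,\eta^m\in\La_{\bar1}$. Let $p_t\in\M(\La)$ have the same even coordinates as $y$ and the odd coordinates $t\eta^\al$. The curve $t\mapsto\sigma(p_t)$ starts in $\tilde Q$, and it is horizontal because $\xi^\al A_\al=0$. Evaluate the curvature on $E_\La$ and $(\la\p_a)_\La$ at $\sigma(p_1)$. By \eqref{euler},
$$\sum_I(\#I+|a|)\,\la\eta^I\otimes A_{aI}(y)\in\hol(\La).$$
Replace each $\eta^\al$ by $t_\al\eta^\al$ with $t_\al\in\Real$, and separate the monomials in $t_1,...,t_m$. We get $\la\eta^I\otimes A_{aI}(y)\in\hol(\La)$ whenever the weight $w=\#I+|a|$ is positive. Every monomial in $\La$ of degree $w+2j$, $j\geq0$, can be written as $\la\eta^I$. Therefore
\begin{equation}\label{wpos}
\La^{w+2j}\otimes A_{aI}(y)\subset\hol(\La).
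\end{equation}

By part b) of Theorem \ref{thalg}, $F_k$ is spanned by brackets of elements of $\tilde\h$ and of values of coefficients, of weights $w_1,...,w_s$ with $w_1+\cdots+w_s=k-2j$. A monomial of degree $k$ is a product of monomials of degrees $w_1+2j,w_2,...,w_s$. Taking the corresponding bracket of elements from \eqref{wzero} and \eqref{wpos}, we obtain $\La^k\otimes F_k\subset\hol(\La)$. $\Box$

\medskip

In particular, the filtration $F_k$ does not depend on the chosen atlas.

\begin{corol}\label{corloops}
{\bf 1)} If $L\geq m+1$, then $\cH$ is the smallest Lie subsupergroup $\K\subset\G$ with $\Hol(\La_L)\subset\K(\La_L)$. A point of the fibre of an associated bundle is the value of a parallel section if and only if it is fixed by $\Hol(\La_{m+1})$.

{\bf 2)} For every $n\geq0$ and $m\geq1$, these statements fail with $\La_m$ in place of $\La_{m+1}$.

{\bf 3)} The equality $\Hol(\La)=\cH(\La)$ holds for all $\La$ if and only if $\h=F_0\oplus F_1$.
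\end{corol}

{\bf Proof.} Theorem \ref{thloops} gives $\Hol(\La)\subset\cH(\La)$. If $\Hol(\La_L)\subset\K(\La_L)$, then $\tilde H\subset K$ and $F_k\subset\kk$ for $k\leq L$. For $L\geq m+1$, Theorem \ref{thalg} yields $\cH\subset\K$. Applying this to the stabilizer of a point and using Theorem \ref{thprinciple}, we get the rest of 1). In Example \ref{exsharp} the group $\Hol(\La_m)$ is trivial, which proves 2).

For 3), equality for $\La=\La_1$ forces $F_0=\h_{\bar0}$ and $F_1=\h_{\bar1}$. Conversely, these conditions imply $H=\tilde H$ and $\hol(\La)=(\La\otimes\h)_{\bar0}$. $\Box$

\begin{remark}{\rm
In \cite{Gr1,Gr2} the connection and the base point may themselves depend on a Grassmann algebra $\Sigma=\cO(S)$. This case reduces to ours. Let $\nu^a\in\Sigma$ be the nilpotent parts of the coordinates of the base point, and let $\chi$ be a cut-off function equal to $1$ near it. The automorphism $\exp(\chi\nu^a\p_a)$ of $S\times\M$ lets us assume that the base point $x$ is constant. A locally free sheaf on $S\times\M$ is also locally free over $\cO_\M$. So we have an ordinary connection, whose spaces $F_k$ consist of $\Sigma$-linear operators on the fibre $V$ at $x$.

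Put $\La=\Sigma\otimes\cO(T)$. Groeger's group $\Hol_x(T)$ is the group induced by $\Hol(\La)$ on the quotient $\La\otimes_\Sigma V$ of $\La\otimes_\Real V$. Its Lie algebra is therefore $\sum_k\La^kF_k$. Since $F_0,...,F_{m+1}$ generate all $F_k$, one may always take $T=\Real^{0|m+1}$ in the Twofold Theorem of \cite{Gr2}.}
\end{remark}

\section{Classification of holonomy groups}\label{secclassif}

\begin{theorem}\label{thclass}
Let $\cP$ be a principal $\G$-bundle over a connected supermanifold $\M$ of dimension $n|m$, and let $u\in P$. For a Lie subsupergroup $\K\subset\G$, the following are equivalent:
\begin{description}
\item[(i)] $\K$ is the holonomy group at $u$ of some connection on $\cP$;
\item[(ii)] the bundle $P\to M$ has a reduction to $K$ that passes through $u$ and has connected total space, and $\kk$ satisfies the condition in Table \ref{tab1}.
\end{description}
\end{theorem}

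\begin{tab}\label{tab1} Conditions on the holonomy algebra
\begin{center}{\rm
\begin{tabular}{|l|l|}\hline
dimension of $\M$ & condition on $\kk$\\\hline
$n\geq1$, $m\geq1$ & none\\\hline
$n=0$, $m\geq1$ & $\kk$ is generated by at most $(m-1)2^{m-1}+1$ even\\
 & and at most $(m-1)2^{m-1}$ odd elements\\\hline
$n\geq2$, $m=0$ & $\kk_{\bar1}=0$\\\hline
$n\leq1$, $m=0$ & $\kk=0$\\\hline
\end{tabular}}
\end{center}
\end{tab}

{\bf Proof.} Assume (i). The underlying manifold of the orbit $\Q$ is a connected reduction to $K$. If $m=0$, then $\h=\tilde\h$ by Theorem \ref{thalg}. This algebra is even, and it is zero for $n\leq1$.

Let $n=0$ and $m\geq1$. Then $\M=\Real^{0|m}$ has a global chart and there is one normal section. By Theorem \ref{thalg}, $\h$ is generated by the constants $A_{\al I}$. The condition $\xi^\al A_\al=0$ says that
\begin{equation}\label{rel}
\sum_{\al\in I}\pm A_{\al,I\setminus\{\al\}}=0\qquad\text{for each non-empty }I\subset\{1,...,m\}.
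\end{equation}
Different sets $I$ involve disjoint sets of coefficients. So in weight $w\geq1$ there are $m\binom{m}{w-1}-\binom{m}{w}$ free coefficients, and they determine the others linearly. The sum of these numbers over even $w$ is $m2^{m-1}-(2^{m-1}-1)$. The sum over odd $w$ is $m2^{m-1}-2^{m-1}$. These are the numbers in the table.

Assume (ii), and let $Q_0\subset P$ be the given reduction. A partition of unity gives some connection on $\cP$. By Lemma \ref{lemnormal}, $\cP$ is then isomorphic to $\M\times_M\cP|_M$. So the local sections of $Q_0$ extend to local sections of $\cP$ whose transition functions are $K$-valued and independent of $\xi$. Any connection on $Q_0$ pulls back to a connection on $\cP$. For these sections it has the form \eqref{normal}, with coefficients of weight $0$ only.

Let $m=0$. If $n\geq2$, take a connection on $Q_0$ given by Theorem \ref{thNom}. If $n\leq1$, then $K$ is discrete and $Q_0$ is a connected covering of $M$, so its unique connection has the holonomy group $K$. In both cases $\cH=\K$.

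Let $m\geq1$, and take any connection on $Q_0$. We have $\tilde H\subset K$. For $g\in K$, a path in $Q_0$ from $u$ to $ug$ projects to a loop whose horizontal lift ends in $ugK^0$. Hence $K=\tilde HK^0$.

We now add $\kk$-valued coefficients of positive weight, with compact support in the domain of one normal section, keeping the condition $\xi^\al A_\al=0$. This changes neither the underlying connection nor the normal sections, and the reduction to $\K$ stays parallel. If the values of the added coefficients generate $\kk$, then Theorems \ref{thred} and \ref{thalg} give $\h=\kk$ and $H=\tilde HK^0=K$.

If $n=0$, assign the given generators to free coefficients of the same parity, set the other free coefficients to zero, and solve \eqref{rel}. If $n\geq1$, choose bases $b_l$ of $\kk_{\bar1}$ and $c_l$ of $\kk_{\bar0}$. Choose non-zero functions $\chi_l(x)$, $\chi'_l(x)$ with pairwise disjoint compact supports in the chart. Add
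$$\xi^1\sum_l\chi_lb_l\quad\text{to }\na_{\p_{x^1}},\qquad\xi^1\sum_l\chi'_lc_l\quad\text{to }\na_{\p_{\xi^1}}.$$
The condition $\xi^\al A_\al=0$ holds because $\xi^1\xi^1=0$, and the values of the new coefficients span $\kk$. $\Box$

\medskip

Thus every connected Lie supergroup is a holonomy group over $\Real^{1|1}$, although every connection over the underlying line has trivial holonomy. For linear connections, we get the following extension of the theorem of Hano and Ozeki \cite{HO}.

\begin{corol}
If $n|m\neq1|0$, then every subalgebra of $\gl(n|m,\Real)$ is the holonomy algebra of a connection on the tangent sheaf of $\Real^{n|m}$.
\end{corol}

{\bf Proof.} Apply Theorem \ref{thclass} to the trivial frame bundle and to the connected subsupergroup with the given algebra. Only the case $n=0$, $m\geq1$ needs checking. Here $\gl(0|m,\Real)$ is purely even of dimension $m^2$, and $m^2\leq(m-1)2^{m-1}+1$ unless $m=2$. For $m=2$ three generators are allowed. The proper subalgebras of $\gl(2,\Real)$ have dimension at most three, and $\gl(2,\Real)$ is generated by the matrix units $e_{11}$, $e_{12}$, $e_{21}$. $\Box$

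\end{document}
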